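\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of higher derivative estimates]{A short proof of the higher derivative estimates for the Lam\'e system with closely spaced hard inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Li, Teng, and Zhang bounded the derivatives of all orders of an elastic displacement in the gap between two hard inclusions, using a recursively defined family of auxiliary functions. We give a short proof of their estimates which treats all dimensions at once. It rests on a Schauder estimate in a thin layer whose constant is independent of the thickness, obtained from a single polynomial correction. The relative translation of the inclusions is then bounded by the balance of forces, so the earlier gradient estimates are not needed. Under the same hypotheses on the inclusions, the proof controls one more derivative.
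\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded smooth domain which contains two disjoint convex open sets $D_1$ and $D_2$, with
\[
\eps:=\dist(D_1,D_2)\ge0,\qquad \dist(D_1\cup D_2,\partial D)>\kappa_0>0 .
\]
Fix an integer $m\ge1$ and $0<\gamma<1$. The boundaries $\partial D_1$ and $\partial D_2$ are assumed to be of class $C^{m+1,\gamma}$, uniformly in $\eps$. The matrix $\Omega:=D\setminus\overline{D_1\cup D_2}$ has Lam\'e constants satisfying $\mu>0$ and $d\lambda+2\mu>0$; in particular, $\lambda+\mu>0$. For a displacement $u$, write
\begin{gather*}
\be(u)=\tfrac12\big(\nabla u+(\nabla u)^{\mathrm T}\big),\qquad
\sigma(u)=\lambda(\nabla\cdot u)\,\mathrm{Id}+2\mu\,\be(u),\\
\cL u=\nabla\cdot\sigma(u)=\mu\Delta u+(\lambda+\mu)\nabla(\nabla\cdot u).
\end{gather*}
When the inclusions are hard, the displacement $u\in H^1(D;\R^d)$ solves
\begin{equation}\label{main}
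\begin{cases}
\cL u=0&\text{in }\Omega,\\
\be(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\sigma(u)\nu\cdot\psi\,dS=0&\text{for }i=1,2\text{ and all rigid motions }\psi,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\nu$ is the outer unit normal of $D_i$, and the stress is taken from the side of $\Omega$. The first and third lines are understood in the weak sense:
\begin{equation}\label{weak}
\int_\Omega\sigma(u):\be(\psi)=0\quad\text{for all }\psi\in H^1_0(D;\R^d)\text{ with }\be(\psi)=0\text{ in }D_1\cup D_2 .
\end{equation}
Classical solutions satisfy \eqref{weak}, by integration by parts. Conversely, if $\eps>0$, a weak solution is $C^{m+1,\gamma}$ up to $\partial D_i$ and satisfies the third line of \eqref{main} literally.

For inclusions of fixed finite stiffness, Li and Nirenberg \cite{LN} proved that the gradient stays bounded as $\eps\to0$. This fails for hard inclusions. Bao, Li, and Li \cite{BLL1,BLL2} bounded the gradient of the solution of \eqref{main} by $C\eps^{-1/2}$ for $d=2$, by $C(\eps|\log\eps|)^{-1}$ for $d=3$, and by $C\eps^{-1}$ for $d\ge4$. Lower bounds in dimensions two and three were obtained by Kang and Yu \cite{KY} and by Li \cite{Li}. See \cite{DY} for a survey, which also covers the scalar problem.

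Derivatives of arbitrary order were estimated by Dong, Li, Teng, and Zhang \cite{DLTZ}. They split $u$ into $d(d+1)+1$ solutions of Dirichlet problems. For each rigid motion in a basis, they build $m$ auxiliary vector fields by iterating a Green operator across the gap. The horizontal and vertical components of these fields, with their derivatives, are estimated by induction, and the remainder by an energy iteration. The bounds for the free constants are taken from \cite{BLL1,BLL2}, and those for the regular part from \cite{LLBY}. The same recursive construction is used for the scalar problem in the recent paper \cite{LLLZ}, where the estimates lead to a high-order finite element method. We know of no other proof for the Lam\'e system, and our purpose is to give a shorter one.

We use the coordinates of \cite{DLTZ}. Write $x=(x',x_d)$, and let $B'_s$ be the ball of radius $s$ about the origin of $\R^{d-1}$. The points $(0',\pm\eps/2)$ realize the distance between the inclusions. For a fixed $R>0$, the facing parts of $\partial D_1$ and $\partial D_2$ over $B'_{2R}$ are the graphs $x_d=\eps/2+h_1(x')$ and $x_d=-\eps/2-h_2(x')$, where
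\begin{equation}\label{h}
h_i(0')=0,\quad\nabla h_i(0')=0,\quad \nabla^2(h_1+h_2)\ge\kappa\,\mathrm{Id},\quad \|h_i\|_{C^{m+1,\gamma}(B'_{2R})}\le K
\end{equation}
for fixed $\kappa,K>0$. For $s\le 2R$, the narrow region is the subset
\[
\Omega_s:=\{x:\ |x'|<s,\ -\eps/2-h_2(x')<x_d<\eps/2+h_1(x')\}
\]
of $\Omega$. Its top and bottom are denoted by $\Gamma^+_s$ and $\Gamma^-_s$. In the following theorems, $C$ depends only on $d,m,\gamma,\lambda,\mu,D,\kappa_0,\kappa,K,R$, and the $C^{m+1,\gamma}$ bounds of $\partial D_i$.

\begin{theorem}\label{thm2d}
Let $d=2$, $0\le\eps<1/4$, and $\varphi\in H^{1/2}(\partial D;\R^2)$. Under the above assumptions, the solution of \eqref{main} satisfies, for $1\le k\le m+1$ and $x\in\Omega_R$,
\[
|\nabla^ku(x)|\le\frac{C\|\varphi\|_{H^{1/2}(\partial D)}}{(\eps+x_1^2)^{k/2}} .
\]
\end{theorem}

The same proof gives the estimates in higher dimensions.

\begin{theorem}\label{thm3d}
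Let $d\ge3$, $0\le\eps<1/4$, and $\varphi\in H^{1/2}(\partial D;\R^d)$. Under the above assumptions, the solution of \eqref{main} satisfies, for $1\le k\le m+1$ and $x\in\Omega_R$,
\[
|\nabla^ku(x)|\le C\|\varphi\|_{H^{1/2}(\partial D)}
\begin{cases}
\dfrac{1}{|\log\eps|\,(\eps+|x'|^2)^{(k+1)/2}}+\dfrac{1}{(\eps+|x'|^2)^{k/2}}&\text{if }d=3,\\[12pt]
\dfrac{1}{(\eps+|x'|^2)^{(k+1)/2}}&\text{if }d\ge4,
\end{cases}
\]
where $1/|\log\eps|$ is read as $0$ when $\eps=0$.
\end{theorem}

\begin{remark}
Taking $k=m$ and $\varphi\in C^{m,\alpha}(\partial D)\subset H^{1/2}(\partial D)$ gives Theorems 1.1 and 1.3 of \cite{DLTZ}. The order $k=m+1$ comes at no extra cost. That paper also contains asymptotic formulas and lower bounds for symmetric configurations, and an estimate for holes. We do not revisit those results.
\end{remark}

The idea is as follows. At the length scale $\tau\approx(\eps+|x'|^2)^{1/2}$, the gap is a layer of width $1$ and thickness about $\tau$. Linear interpolation across this layer extends the boundary values of a unit translation with $C^{m+1,\gamma}$ norm $O(1/\tau)$. The exponents in the theorems are exactly what the Schauder estimate gives for such data, provided that its constant is independent of the thickness. To prove this independence at a given point, it is enough to cancel the Taylor polynomial of the error at that point. This is a problem in finite-dimensional linear algebra, and it replaces the recursive construction.

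Several of our devices are borrowed. The linear interpolation goes back to Keller \cite{Ke} and is the starting point of \cite{BLL1,BLL2,DLTZ}. The dilation by $(\eps+|x'|^2)^{1/2}$ is familiar from the insulated problem and is used for holes in \cite[Section 6]{DLTZ}. Multiplying an unknown polynomial by a function that vanishes on the boundary is the idea behind the approximating polynomials of De Silva and Savin \cite{DS}; we need it only once, with no iteration over scales. Our energy estimate is a form of Saint-Venant's principle \cite{To}. It was obtained for narrow regions by iteration in \cite{LLBY,BLL1}, and we prove it with an exponential weight in the manner of Agmon \cite{Ag}. Finally, finding the potential difference from the flux through the gap is a known method for scalar equations \cite{GN,DYZ}, and a cancellation like \eqref{odd} below appears in \cite{BLL1}. Our contribution is to combine these devices so that none of the earlier estimates for narrow regions is needed.

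Section \ref{sec2} contains the estimate in a thin layer. In Section \ref{sec3} we apply it to $u$, bound the relative translation of the inclusions, and deduce both theorems. The energy estimate is proved in the Appendix.

\section{The Main Ingredient: an Estimate in a Thin Layer}\label{sec2}

Let $n\ge2$ be an integer. Apart from basic facts on Sobolev spaces and Korn's first inequality, the only result that we quote is the classical local Schauder estimate for the Dirichlet problem; see \cite{ADN} and \cite[Chapter 5]{GM}. Let $G$ be the part of a ball $B_t(p)$ lying on one side of a $C^{n,\gamma}$ graph, which may miss the ball, and let $p\in\overline G$. If $W\in H^1(G;\R^d)$ vanishes on the graph and $\cL W\in C^{n-2,\gamma}(\overline G)$, then $W$ is $C^{n,\gamma}$ up to the graph inside $B_t(p)$, and
\begin{equation}\label{schauder}
\sum_{k=0}^n|\nabla^kW(p)|\le C\big(\|W\|_{L^2(G)}+\|\cL W\|_{C^{n-2,\gamma}(\overline G)}\big).
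\end{equation}
Here $C$ depends only on $d,n,\gamma,\lambda,\mu,t$, and the $C^{n,\gamma}$ norm of the graph.

We also record that, with $M:=\diag(\mu,\dots,\mu,\lambda+2\mu)$ and $\nabla'=(\partial_1,\dots,\partial_{d-1})$,
\begin{equation}\label{M}
\cL=M\partial_d^2+(\text{terms with at most one }\partial_d),\qquad
\sigma(w)e_d=M\partial_dw+O(|\nabla'w|).
\end{equation}

Let $0<\tau\le1\le\Lambda$, and let $g_\pm$ be functions on $\overline{B'_1}$ such that
\begin{equation}\label{layer}
\|g_\pm\|_{C^{n,\gamma}(\overline{B'_1})}\le\Lambda\tau,\qquad g_+-g_-\ge\tau/\Lambda .
\end{equation}
Set
\[
\omega_s:=\{y:\ |y'|<s,\ g_-(y')<y_d<g_+(y')\},\qquad Z:=\overline{B'_1}\times[-\Lambda,\Lambda]\supset\omega_1 .
\]

\begin{prop}\label{thin}
Assume \eqref{layer}, and let $V\in C^{n,\gamma}(Z;\R^d)$. Suppose that $v\in H^1(\omega_1;\R^d)$ satisfies $\cL v=0$ in $\omega_1$ and $v=V$ on the graphs of $g_\pm$. Then, for $0\le k\le n$ and $g_-(0')\le y_d\le g_+(0')$,
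\[
|\nabla^kv(0',y_d)|\le C\big(\|V\|_{C^{n,\gamma}(Z)}+\tau^{d/2}\|v\|_{L^2(\omega_1)}\big),
\]
where $C$ depends only on $d,n,\gamma,\lambda,\mu$, and $\Lambda$.
\end{prop}

\begin{proof}
We may assume that the quantity in parentheses is at most $1$. The function
\[
q(y):=\big(y_d-g_+(y')\big)\big(y_d-g_-(y')\big)
\]
vanishes on both graphs, and $\|q-y_d^2\|_{C^{n,\gamma}(Z)}\le C\tau$ by \eqref{layer}.

\smallskip
\noindent{\bf Step 1. The polynomial correction.}
Let $\cP$ be the space of $\R^d$-valued polynomials of degree at most $n-2$, with any fixed norm. We claim that there is $P\in\cP$ with $\|P\|\le C$ such that $f:=\cL(V+qP)$ satisfies
\begin{equation}\label{f}
\|f\|_{C^{n-2,\gamma}(Z)}\le C,\qquad
|\nabla^jf(y)|\le C(\tau+|y'|)^{n-2+\gamma-j}\quad\text{in }\omega_1,\quad 0\le j\le n-2 .
\end{equation}
Let $J$ denote the Taylor polynomial of degree $n-2$ at the origin. Consider the linear maps of $\cP$ into itself given by
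\[
TP:=J\cL(qP),\qquad T_0P:=\cL(y_d^2P).
\]
Then $\|T-T_0\|\le C\tau$. Moreover, $T_0$ is injective. Indeed, if $y_d^ip(y')\ne0$ is the lowest term of $P$ in powers of $y_d$, then by \eqref{M} the lowest term of $T_0P$ is $(i+2)(i+1)y_d^iMp(y')\ne0$.

Hence there is $\tau_0>0$ such that $T$ is invertible, with $\|T^{-1}\|\le C$, whenever $\tau\le\tau_0$. In this case take $P:=-T^{-1}J\cL V$. Then $Jf=0$, and \eqref{f} follows from Taylor's formula in $Z$, since $|y|\le|y'|+\Lambda\tau$ in $\omega_1$. If $\tau>\tau_0$, then \eqref{f} holds trivially with $P=0$.

\smallskip
\noindent{\bf Step 2. The remainder in $L^2$.}
The function $w:=v-V-qP$ vanishes on both graphs, $\cL w=-f$, and $\|w\|_{L^2(\omega_1)}\le C\tau^{-d/2}$. By Lemma \ref{energy} in the Appendix, for some $\beta=\beta(\lambda,\mu,\Lambda)>0$,
\[
\|w\|_{L^2(\omega_{\tau/2})}\le C\tau^2\|e^{-\beta|y'|/\tau}f\|_{L^2(\omega_1)}+Ce^{-\beta/\tau}\tau^{-d/2}.
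\]
By \eqref{f},
\[
\|e^{-\beta|y'|/\tau}f\|^2_{L^2(\omega_1)}\le C\tau\int_{\R^{d-1}}e^{-2\beta|y'|/\tau}(\tau+|y'|)^{2(n-2+\gamma)}\,dy'\le C\tau^{d+2(n-2+\gamma)} .
\]
Therefore
\begin{equation}\label{w}
\|w\|_{L^2(\omega_{\tau/2})}\le C\tau^{n+\gamma+d/2}.
\end{equation}

\smallskip
\noindent{\bf Step 3. The derivatives of the remainder.}
Put $W(\xi):=\tau^{-n-\gamma}w(\tau\xi)$ on $\tau^{-1}\omega_{\tau/2}$. This domain lies over $B'_{1/2}$, between two graphs whose $C^{n,\gamma}$ norms are at most $\Lambda$ and whose vertical distance is at least $1/\Lambda$. On it, \eqref{w} and \eqref{f} give
\[
\|W\|_{L^2}+\|\cL W\|_{C^{n-2,\gamma}}\le C .
\]
The ball of radius $1/(4\Lambda^2)$ about $(0',y_d/\tau)$ meets at most one of the two graphs. So \eqref{schauder} yields $|\nabla^kw(0',y_d)|\le C\tau^{n+\gamma-k}\le C$ for $k\le n$. Since $\|V+qP\|_{C^n(Z)}\le C$, the proposition follows.
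\end{proof}

\section{Proof of Theorems \ref{thm2d} and \ref{thm3d}}\label{sec3}

Let $n:=m+1\ge2$. By linearity, we may assume that $\|\varphi\|_{H^{1/2}(\partial D)}\le1$. Put
\[
\ell(x'):=(\eps+|x'|^2)^{1/2},\qquad \delta(x'):=\eps+h_1(x')+h_2(x').
\]
By \eqref{h}, on $B'_{2R}$ we have
\begin{equation}\label{geom}
\ell^2/C\le\delta\le C\ell^2,\qquad |h_i|\le C\ell^2,\qquad|\nabla h_i|\le C\ell,\qquad \ell\le C .
\end{equation}

Extend $\varphi$ to a function $\Phi$ which vanishes in $D_1\cup D_2$ and has $\|\Phi\|_{H^1(D)}\le C$. Taking $\psi=u-\Phi$ in \eqref{weak} gives $\|\be(u)\|_{L^2(D)}\le C$. Korn's first inequality for $u-\Phi\in H^1_0(D;\R^d)$ then gives
\begin{equation}\label{H1}
\|u\|_{H^1(D)}\le C .
\end{equation}
In $D_i$, the function $u$ equals a rigid motion $r_i$. The coefficients of $r_i$ are bounded, by \eqref{H1}, because $D_i$ contains a ball of fixed radius. Write
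\begin{equation}\label{rel}
U:=u-r_2,\qquad r(x):=r_1(x)-r_2(x)=a+Ax,\qquad |a|+|A|\le C,
\end{equation}
with $a\in\R^d$ and $A$ an antisymmetric matrix. Then $\cL U=0$ and $\sigma(U)=\sigma(u)$ in $\Omega$, while $U=r$ on $\partial D_1$ and $U=0$ on $\partial D_2$.

\subsection{Estimates of $\nabla^kU$ in the narrow region}

\begin{lemma}\label{neck}
Let $E(x'):=1+|a|/\ell(x')$. For $1\le k\le n$ and $z\in\overline{\Omega_R}$ with $\ell(z')>0$,
\[
|\nabla^kU(z)|\le C\,E(z')\,\ell(z')^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\theta\ell(z')$, where $\theta:=\min\{1,R\}/(2+2R)$. Then $\tau\le\min\{1,R\}/2$. Since $\ell$ is $1$-Lipschitz and $\theta\le1/2$, we have $\ell(z')/2\le\ell(x')\le2\ell(z')$ for $|x'-z'|\le\tau$. In the variables $y$ defined by $x=(z',0)+\tau y$, the top and bottom of the gap are the graphs of
\[
g_+(y')=\frac{\eps/2+h_1(z'+\tau y')}{\tau},\qquad g_-(y')=-\frac{\eps/2+h_2(z'+\tau y')}{\tau}.
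\]
By \eqref{geom}, $|g_\pm|+|\nabla g_\pm|\le C\tau$ and $g_+-g_-\ge\tau/C$ on $\overline{B'_1}$. By \eqref{h}, $|\nabla^jg_\pm|\le C\tau^{j-1}$ for $2\le j\le n$, and $[\nabla^ng_\pm]_{C^\gamma}\le C\tau^{n-1+\gamma}$. Thus \eqref{layer} holds with a fixed $\Lambda$.

The function $v(y):=U((z',0)+\tau y)$ solves $\cL v=0$ in $\omega_1$, and on both graphs it equals
\[
V(y):=\frac{y_d-g_-(y')}{g_+(y')-g_-(y')}\,\big(a+A(z',0)+\tau Ay\big).
\]
The first factor has $C^{n,\gamma}(Z)$ norm at most $C/\tau$, because $(g_+-g_-)/\tau$ is bounded in $C^{n,\gamma}$ and bounded away from zero. The second has norm at most $|a|+C\tau$, because $|z'|\le C\tau$. Hence $\|V\|_{C^{n,\gamma}(Z)}\le CE(z')$. Also $\tau^{d/2}\|v\|_{L^2(\omega_1)}\le\|U\|_{L^2(D)}\le C$ by \eqref{H1}. Proposition \ref{thin} now gives $\tau^k|\nabla^kU(z)|\le CE(z')$.
\end{proof}

\subsection{Estimate of the relative translation}

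The next bound is due to Bao, Li, and Li \cite{BLL1,BLL2}. With the second derivative estimate of Lemma \ref{neck} available, it follows directly from the vanishing of the total force on $D_1$.

\begin{lemma}\label{trans}
We have $|a|\le C\sqrt\eps$ if $d=2$, and $|a|\le C/|\log\eps|$ if $d=3$.
\end{lemma}

\begin{proof}
Let $I:=\int_{B'_R}\delta^{-1}\,dx'$. First suppose that $\eps=0$. The Cauchy--Schwarz inequality on vertical segments gives
\[
\int_{B'_R}\frac{|r(x',h_1(x'))|^2}{\delta(x')}\,dx'\le\int_{\Omega_R}|\partial_dU|^2<\infty .
\]
Since $1/\delta$ is not integrable near $0'$ for $d\le3$, it follows that $a=r(0)=0$.

Now let $\eps>0$. By \eqref{geom}, $I\ge1/(C\sqrt\eps)$ if $d=2$ and $I\ge|\log\eps|/C$ if $d=3$. So it suffices to prove that $|a|I\le C$.

\smallskip
\noindent{\bf Step 1. The traction in the gap.}
Let $x\in\Gamma^+_R$. Then $U(x)=r(x)$ and $U(x-\delta e_d)=0$. Taylor's formula and Lemma \ref{neck} with $k=2$ give $r(x)=\delta\,\partial_dU(x)+O(\delta^2E\ell^{-2})$. By \eqref{geom}, this means that
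\[
\partial_dU(x)=\frac{a+A(x',0)}{\delta}+O(E).
\]
Differentiating the identity $U=r$ along $\Gamma_R^+$ and using Lemma \ref{neck} with $k=1$, we get
\[
|\nabla'U(x)|\le C+|\nabla h_1||\partial_dU(x)|\le CE .
\]
On $\Gamma_R^+$ we have $\nu\,dS=(\nabla h_1,-1)\,dx'$ and $|\nabla h_1||\sigma(U)|\le CE$. Hence, by \eqref{M},
\begin{equation}\label{traction}
\sigma(u)\nu\,dS=\Big(-M\,\frac{a+A(x',0)}{\delta}+O(E)\Big)\,dx'\quad\text{on }\Gamma^+_R .
\end{equation}

\smallskip
\noindent{\bf Step 2. The traction elsewhere.}
The set $\partial D_1\setminus\Gamma^+_R$ stays a fixed distance away from $D_2$. Otherwise, a limiting pair of convex inclusions would touch at the origin and at a second point, and therefore along a segment. This is impossible because $h_1+h_2\ge\kappa|x'|^2/2$. So we may apply \eqref{schauder} to $u-r_1$ in balls of fixed radius centered on this set. By \eqref{H1}, $|\sigma(u)|\le C$ on $\partial D_1\setminus\Gamma^+_R$.

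\smallskip
\noindent{\bf Step 3. The balance of forces.}
By \eqref{main}, $\int_{\partial D_1}\sigma(u)\nu\,dS=0$. Since $M$ is invertible, \eqref{traction} and Step 2 give
\[
|a|I\le C\Big|\int_{B'_R}\frac{x'}{\delta}\,dx'\Big|+C+C|a|\int_{B'_R}\frac{dx'}{\ell}.
\]
The last integral is at most $CI^{1/2}$ by the Cauchy--Schwarz inequality. For the first one, \eqref{h} gives $|\delta(x')-\delta(-x')|\le C|x'|^{2+\gamma}$, so that
\begin{equation}\label{odd}
\Big|\int_{B'_R}\frac{x'}{\delta}\,dx'\Big|
=\frac12\Big|\int_{B'_R}x'\Big(\frac1{\delta(x')}-\frac1{\delta(-x')}\Big)dx'\Big|
\le C\int_{B'_R}|x'|^{\gamma-1}\,dx'\le C .
\end{equation}
Thus $|a|I\le C+C|a|I^{1/2}\le C+\frac12|a|I+C|a|$. Since $|a|\le C$, we conclude that $|a|I\le C$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorems \ref{thm2d} and \ref{thm3d}]
Since $u=U+r_2$ and $r_2$ is affine with bounded coefficients, Lemma \ref{neck} gives
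\[
|\nabla^ku|\le C\big(|a|\,\ell^{-k-1}+\ell^{-k}\big)\quad\text{in }\Omega_R,\qquad 1\le k\le m+1 .
\]
If $d=2$, then $|a|\le C\sqrt\eps\le C\ell$ by Lemma \ref{trans}. If $d=3$, the same lemma gives $|a|\le C/|\log\eps|$. If $d\ge4$, we use $|a|\le C$ from \eqref{rel} and $\ell\le C$. In each case we obtain the stated estimate.
\end{proof}

\section{Appendix: The Energy Estimate}

We use the notation of Section \ref{sec2}.

\begin{lemma}\label{energy}
Assume \eqref{layer}. There are $\beta,C>0$, depending only on $\lambda$, $\mu$, and $\Lambda$, with the following property. If $w\in H^1(\omega_1;\R^d)$ vanishes on the graphs of $g_\pm$ and $\cL w=-f\in L^2(\omega_1;\R^d)$, then
\[
\|w\|_{L^2(\omega_{\tau/2})}\le C\tau^2\|e^{-\beta|y'|/\tau}f\|_{L^2(\omega_1)}+Ce^{-\beta/\tau}\|w\|_{L^2(\omega_1)} .
\]
\end{lemma}

\begin{proof}
All integrals and norms $\|\cdot\|$ below are over $\omega_1$, the norms being in $L^2$. The operator $-\cL$ is associated with the symmetric bilinear form
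\[
\cB(X,Y):=\mu\,X:Y+(\lambda+\mu)\tr X\tr Y,
\]
and $\cB(X,X)\ge\mu|X|^2$ because $\lambda+\mu>0$. Let
\[
\phi(y):=e^{-\beta|y'|/\tau}-e^{-\beta/\tau},\qquad\text{so that}\qquad|\nabla\phi|=\frac\beta\tau\big(\phi+e^{-\beta/\tau}\big).
\]
Since $\phi=0$ for $|y'|=1$, we can test the equation with $\phi^2w\in H^1_0(\omega_1;\R^d)$. By the symmetry of $\cB$,
\[
\int\cB\big(\nabla(\phi w),\nabla(\phi w)\big)=\int\cB(w\otimes\nabla\phi,w\otimes\nabla\phi)+\int\phi^2f\cdot w .
\]
Poincar\'e's inequality on vertical segments gives $\|\phi w\|\le2\Lambda\tau\|\nabla(\phi w)\|$. Hence, with $C_0=C_0(\lambda,\mu,\Lambda)$,
\[
\|\phi w\|^2\le C_0\beta^2\big(\|\phi w\|^2+e^{-2\beta/\tau}\|w\|^2\big)+C_0\tau^2\|\phi f\|\,\|\phi w\| .
\]
Choose $\beta$ so that $C_0\beta^2=1/2$. Absorbing the first term and solving the quadratic inequality, we get
\[
\|\phi w\|\le e^{-\beta/\tau}\|w\|+2C_0\tau^2\|\phi f\| .
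\]
Finally, $0\le\phi\le e^{-\beta|y'|/\tau}$ in $\omega_1$, and $\phi\ge e^{-\beta/2}-e^{-\beta}>0$ in $\omega_{\tau/2}$ because $\tau\le1$. The lemma follows.
\end{proof}

\end{document}
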